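\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\JJ}{\mathcal J}
\newcommand{\XX}{\mathcal X}
\renewcommand{\div}{\operatorname{div}}

\title[Weak Anomalous Dissipation in Domains of Revolution]{On Weak Anomalous Dissipation for the Stochastic Navier-Stokes Equations in Domains of Revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

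\begin{abstract}
We study statistically stationary solutions of the 3D incompressible Navier-Stokes equations in a bounded domain of revolution with no-slip walls, for instance a ball. The noise is white in time and does not depend on the viscosity $\nu$. For axisymmetric noise without swirl we show that all axisymmetric stationary solutions satisfy $\nu\E\|u\|_{L^2}^2\to0$ as $\nu\to0$. This is the weak anomalous dissipation condition, which enters the rigorous theory of the energy cascade as a hypothesis. As a consequence the flux of energy is asymptotically constant over a growing range of scales. The proof rests on a Liouville theorem for the Euler equations in $H^1_0$, whose main step is a lower bound for the flux of the truncated vorticity near the axis of symmetry.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Om\subset\RR^3$ be a bounded Lipschitz domain which is invariant under rotations about the $z$-axis. We consider the Navier-Stokes equations with a random force,
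\begin{equation}\label{SNS}
du+(u\cdot\nabla u+\nabla p-\nu\Delta u)\,dt=\sum_k\sigma_k\,dW^k,\qquad \div u=0,\qquad u|_{\partial\Om}=0 .
\end{equation}
The $W^k$ are independent Brownian motions. The divergence free fields $\sigma_k$ do not depend on $\nu$, and the mean rate at which they supply energy is
\[
\eps=\frac12\sum_k\|\sigma_k\|^2\in(0,\infty).
\]
Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner product of $L^2(\Om)$.

In cylindrical coordinates we write $u=u_re_r+u_\theta e_\theta+u_ze_z$. The field $u$ is \emph{axisymmetric} if these components do not depend on $\theta$, and it is \emph{swirl-free} if in addition $u_\theta=0$. The domain is allowed to meet the axis. The reader may keep in mind a ball or a finite cylinder, and a noise with a single smooth mode.

\subsection{Weak anomalous dissipation}
For a statistically stationary solution the energy balance and the Poincar\'e inequality give
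\begin{equation}\label{trivial}
\nu\lambda_1\E\|u\|^2\le\nu\E\|\nabla u\|^2\le\eps,
\end{equation}
where $\lambda_1$ is the first Stokes eigenvalue. If the nonlinear term is dropped, $\E\|u\|^2$ is indeed of order $\nu^{-1}$. The theory of three dimensional turbulence predicts instead that the nonlinearity carries the energy to small scales, so that $\E\|u\|^2$ stays bounded; see \cite{Frisch}.

Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW} singled out the weakest form of this prediction,
\begin{equation}\label{WAD}
\lim_{\nu\to0}\ \nu\,\E\|u^\nu\|^2=0,
\end{equation}
and called it \emph{weak anomalous dissipation}. It asks for any improvement at all over \eqref{trivial}. They showed that on the torus \eqref{WAD} already implies a form of Kolmogorov's $4/5$ law. Conditional results in bounded domains are given in \cite{Papathanasiou}.

The analogue of \eqref{WAD} is known for passive scalars \cite{BCG,BBP}. Anomalous dissipation is also known for Navier-Stokes solutions driven by specially constructed forces which depend on $\nu$; see \cite{BrueDeLellis,HPZZ}. We are not aware of a published proof of \eqref{WAD} for \eqref{SNS}, with a fixed noise, in any bounded domain.

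\subsection{The Eulerian limit}
The process $v(t)=\sqrt\nu\,u(\sqrt\nu\,t)$ solves
\begin{equation}\label{scaled}
dv+(v\cdot\nabla v+\nabla q-\kappa\Delta v)\,dt=\sqrt\kappa\sum_k\sigma_k\,d\widetilde W^k,\qquad \kappa=\nu^{3/2},
\end{equation}
with new Brownian motions $\widetilde W^k$, and $\E\|\nabla v\|^2\le\eps$. This is the scaling of Kuksin \cite{Kuksin}. As $\kappa\to0$ one obtains stationary processes which solve the Euler equations, and \eqref{WAD} says that all of them vanish. The same reformulation is used for passive scalars in \cite{BCG,BBP}.

On the two dimensional torus the enstrophy balance forces the limit to be nontrivial, so \eqref{WAD} fails there \cite{Kuksin,KuksinShirikyan}. See \cite{SW} for recent work on that limit. For no-slip walls there is no such balance, even for swirl-free flows, since the walls produce vorticity. We will see that for these flows the conclusion is the opposite one.

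\subsection{Main results}
Stationary solutions are defined in Section~\ref{sec:setting}, where we also recall that they exist for each $\nu>0$. They need not be smooth or unique.

\begin{theorem}[{\bf Weak anomalous dissipation}]\label{thm:main}
Suppose that the $\sigma_k$ are swirl-free. For each $\nu>0$ let $u^\nu$ be any axisymmetric stationary solution of \eqref{SNS}. Then \eqref{WAD} holds. In particular, the corresponding stationary laws of \eqref{scaled} converge to the Dirac mass at zero.
\end{theorem}

Let $P_N$ be the projection onto the first $N$ Stokes eigenfunctions. The mean rate at which the nonlinearity removes energy from these modes is
\[
\Pi^\nu_N=\E\langle u^\nu\cdot\nabla u^\nu,P_Nu^\nu\rangle .
\]

\begin{corollary}[{\bf Constant flux of energy}]\label{cor:flux}
In the setting of Theorem~\ref{thm:main}, assume that $\partial\Om$ is smooth. There are integers $N_\nu$, with $N_\nu\to\infty$ as $\nu\to0$, such that
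\[
\lim_{N_0\to\infty}\ \limsup_{\nu\to0}\ \sup_{N_0\le N\le N_\nu}|\Pi_N^\nu-\eps|=0 .
\]
\end{corollary}

The same mechanism acts on unforced flows. A Stokes flow may keep a fixed fraction of its energy up to times of order $\nu^{-1}$. A swirl-free Navier-Stokes flow with energy of order one cannot.

\begin{theorem}[{\bf Decay faster than the Stokes rate}]\label{thm:decay}
Fix $M,\tau>0$. For each $\nu>0$ let $u^\nu$ be a swirl-free Leray-Hopf solution of the unforced equations in $\Om$ with $\|u^\nu(0)\|\le M$. Then $\|u^\nu(\tau/\nu)\|\to0$ as $\nu\to0$.
\end{theorem}

These results give no rate of convergence, and they say nothing about solutions which break the symmetry. In particular, \eqref{WAD} on the torus, which is the setting of \cite{BCPW}, is not addressed here.

\subsection{The flux of vorticity and the role of the axis}\label{sec:idea}
For a swirl-free field $v$ we set
\[
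\om=\partial_zv_r-\partial_rv_z,\qquad \xi=\om/r .
\]
The Euler flow transports $\xi$. For a smooth solution which vanishes on $\partial\Om$ this gives
\begin{equation}\label{formal}
\frac1{2\pi}\frac d{dt}\int z\,\xi\,dx=\iint\om v_z\,dr\,dz=\iint\frac{v_r^2}{r}\,dr\,dz+\frac12\int v_z(0,z)^2\,dz .
\end{equation}
The vorticity thus drifts along the axis in one direction, which cannot go on forever in a bounded domain. The monotonicity in \eqref{formal} is known; see Choi and Jeong \cite{ChoiJeong}. Jiu and Xin \cite{JiuXin} proved a related Liouville theorem for smooth steady flows. Ruling out a large Navier-Stokes flow by studying a limiting Euler flow in $H^1_0$ is an argument that goes back to Leray; see \cite{KPR}.

The difficulty is that the inviscid limit is only known to lie in $L^2_tH^1_x$. Such a field has no trace on the axis, and neither $\xi$ nor $\xi v_z$ has to be integrable. For example, $v_z=\log\log(1/r)$ is locally in $H^1$, and it makes both sides of \eqref{formal} infinite. One cannot simply cut off the axis either. A cutoff at distance $\delta$ creates the term $\delta^{-1}\iint_{r<2\delta}z\,\om v_r\,dr\,dz$, which the $H^1$ norm does not control.

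We therefore cut off the values of $\xi$. Every bounded function of $\xi$ is transported, and it passes through neither the wall nor the axis. Its mean flux in the $z$ direction must then vanish. Our main estimate, Theorem~\ref{thm:flux}, says that for an arbitrary swirl-free $H^1$ field the flux of $\xi$ truncated at height $K$ is asymptotically at least $\iint v_r^2/r\,dr\,dz$. To prove it we surround the axis by a tube of variable radius, chosen by a stopping time argument so that the truncation is active mostly inside the tube. The errors are absorbed by the surface term on this tube, which replaces the last term of \eqref{formal}.

\medskip
\noindent{\bf Organization of the Paper.} Section~\ref{sec:setting} fixes the notion of solution and shows that stationary solutions have no swirl. In Section~\ref{sec:limit} we state the Liouville theorem and derive from it the results above. We prove it there assuming the flux estimate. The flux estimate, which involves no dynamics, is established in Section~\ref{sec:flux}.

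\section{Stationary solutions and some of their properties}\label{sec:setting}

\subsection{Mathematical setting}
Let $\CC$ be the space of smooth divergence free fields with compact support in $\Om$. Let $H$ and $V$ be its closures in $L^2$ and in $H^1$. Elements of $V$ are extended by zero to $\RR^3$. We assume that $\sigma_k\in H$.

By a \emph{stationary solution} of \eqref{SNS} we mean an adapted process $u$, defined on some stochastic basis carrying the $W^k$, with the following properties. Its paths are weakly continuous in $H$ and belong to $L^2_{loc}([0,\infty);V)$. Its law is invariant under time shifts. For every $\Phi\in\CC$, almost surely,
\begin{equation}\label{weak}
\langle u(t)-u(0),\Phi\rangle=\int_0^t\big(\langle u\otimes u,\nabla\Phi\rangle+\nu\langle u,\Delta\Phi\rangle\big)\,ds+\sum_k\langle\sigma_k,\Phi\rangle W^k(t).
\end{equation}
Finally, it obeys the energy inequalities
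\begin{equation}\label{energy}
\nu\E\|\nabla u\|^2\le\eps,\qquad \E\|u\|^4\le\frac{3\eps^2}{(\nu\lambda_1)^2}.
\end{equation}

Such solutions are obtained by Flandoli and G\c{a}tarek \cite{FlandoliGatarek} as limits of stationary Galerkin approximations. For the approximations, It\^o's formula applied to $\|u\|^2$ gives the first bound in \eqref{energy}. Applied to $\|u\|^4$ it gives $\nu\E\|u\|^2\|\nabla u\|^2\le3\eps\E\|u\|^2$, and hence the second. Both bounds pass to the limit by lower semicontinuity.

If the $\sigma_k$ are swirl-free, the construction can be carried out with a basis of swirl-free fields. These are exactly the fields which are equivariant under the rotations about the axis and the reflections in planes containing it. Averaging $\Phi$ over this group shows that \eqref{weak} then holds for all $\Phi\in\CC$. So Theorem~\ref{thm:main} is not vacuous.

A Leray-Hopf solution of the unforced equations is a path with the same regularity which satisfies \eqref{weak} with $\sigma_k=0$, and for which
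\[
\|u(t)\|^2+2\nu\int_s^t\|\nabla u\|^2\,dt'\le\|u(s)\|^2\qquad\text{for all }t\ge s
\]
holds for $s=0$ and for almost every $s>0$.

\subsection{Renormalization and cutoffs}
Write $\Om^*=\Om\setminus\{r=0\}$. We will use the commutator lemma of DiPerna and Lions \cite[Lemma II.1]{DiPernaLions} in the following form.\footnote{See \cite{NobiliSeis} for renormalized solutions of the axisymmetric Euler equations in the whole space.} Let $w\in L^2_{loc}([0,\infty);V)$ and $f\in L^2_{loc}((0,\infty)\times\Om^*)$, and let the subscript $h$ denote mollification in $x$ at scale $h$. Then
\begin{equation}\label{DL}
\div(wf_h)-\big(\div(wf)\big)_h\to0\quad\text{in }L^1_{loc}((0,\infty)\times\Om^*)\quad\text{as }h\to0 .
\end{equation}
In particular, if $\partial_tf+\div(wf)=0$ in $(0,\infty)\times\Om^*$, then $\beta(f)$ solves the same equation for every $\beta\in C^1(\RR)$ with $\beta$ and $\beta'$ bounded.

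To pass from $\Om^*$ to $\Om$, let $d$ be the distance to $\partial\Om$ and put
\[
\chi_\delta=\eta(d/\delta)\,\eta(r/\delta),\qquad \eta(s)=\min\{1,(s-1)_+\}.
\]
This function is Lipschitz and axisymmetric, with compact support in $\Om^*$. Its gradient is at most $C\delta^{-1}$ and is supported in $\{d\le2\delta\}\cup\{r\le2\delta\}$. The part of $\Om$ where $r\le2\delta$ has volume at most $C\delta^2$. Hence, for $w\in V$,
\begin{equation}\label{cutoff}
\|w\nabla\chi_\delta\|_{L^1}+\|r\,w\nabla\chi_\delta\|_{L^2}\le C\|w/d\|_{L^2(d\le2\delta)}+C\|w\|_{L^2(r\le2\delta)} .
\end{equation}
By Hardy's inequality the right side is at most $C\|\nabla w\|$, and it tends to zero with $\delta$.

\subsection{Absence of swirl}
The following estimate does not see the size of the velocity.

\begin{lemma}[{\bf Stationary solutions are swirl-free}]\label{lem:swirl}
If the $\sigma_k$ are swirl-free, then so is every axisymmetric stationary solution.
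\end{lemma}

\begin{proof}
Let $\Gamma=ru_\theta=x_1u_2-x_2u_1$. In \eqref{weak} take $\Phi=r\zeta e_\theta$, with $\zeta\in C_c^\infty(\Om^*)$ axisymmetric. The noise drops out, and we find
\[
\partial_t\Gamma+\div(u\Gamma)=\nu\Big(\Delta\Gamma-\frac2r\partial_r\Gamma\Big)\qquad\text{in }(0,\infty)\times\Om^* .
\]
Let $G(s)=\sqrt{1+s^2}-1$. We mollify the equation, multiply by $G'(\Gamma_h)$, and use \eqref{DL} together with $\Gamma\in L^2_{loc}([0,\infty);H^1_0)$. In the limit,
\[
\partial_tG(\Gamma)+\div(uG(\Gamma))=\nu\Big(\Delta-\frac2r\partial_r\Big)G(\Gamma)-\nu G''(\Gamma)|\nabla\Gamma|^2 .
\]
Testing with $\chi_\delta$ and using stationarity gives
\[
\nu\E\int\chi_\delta G''(\Gamma)|\nabla\Gamma|^2dx=\E\int\Big[\big(G(\Gamma)u-\nu\nabla G(\Gamma)\big)\cdot\nabla\chi_\delta+\frac{2\nu}rG(\Gamma)\partial_r\chi_\delta\Big]dx .
\]
We have $G(s)\le\min\{|s|,s^2\}$, $|G'(s)|\le|s|$ and $|\Gamma|\le r|u|$. The right side is therefore at most $C(1+\nu)\E\big(\|r\,u\nabla\chi_\delta\|_{L^2}\|\nabla u\|\big)$. This tends to zero by \eqref{cutoff}, \eqref{energy} and dominated convergence. Since $G''>0$, we conclude that $\nabla\Gamma=0$, and so $\Gamma=0$.
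\end{proof}

\section{A Liouville theorem and the triviality of the inviscid limit}\label{sec:limit}

We work on the Polish space $\XX=L^2_{loc}([0,\infty);H)$, on which the shifts $S_\tau v=v(\tau+\cdot)$ act continuously. We say that $v\in\XX$ is a weak solution of the Euler equations if
\begin{equation}\label{Euler}
\int_0^\infty\big(\vartheta'\langle v,\Phi\rangle+\vartheta\langle v\otimes v,\nabla\Phi\rangle\big)\,dt=0\qquad\text{for all }\vartheta\in C_c^\infty(0,\infty),\ \Phi\in\CC .
\end{equation}
For $w\in H\setminus V$ we set $\|\nabla w\|=\infty$.

\begin{theorem}[{\bf Liouville theorem in $H^1_0$}]\label{thm:Liouville}
Let $v$ be a random element of $\XX$ whose law is invariant under the shifts. Suppose that $v$ is almost surely a swirl-free weak solution of the Euler equations, and that $\E\int_0^1\|\nabla v\|^2dt<\infty$. Then $v=0$ almost surely.
\end{theorem}

This applies in particular to steady and to time periodic solutions. It has the following consequence for approximate solutions.

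\begin{proposition}[{\bf Vanishing of approximate Euler flows}]\label{prop:approx}
Let $v_n$ be swirl-free random elements of $\XX$ with weakly continuous paths. Assume the following, with a constant $C_0$ independent of $n$.
\begin{itemize}
\item[(i)] For all $t,T>0$ we have $\E\|v_n(t)\|^4\le C_0$ and $\E\int_0^T\|\nabla v_n\|^2dt\le C_0T$.
\item[(ii)] For each $\Phi\in\CC$ the residual
\[
R_n^\Phi(t)=\langle v_n(t)-v_n(0),\Phi\rangle-\int_0^t\langle v_n\otimes v_n,\nabla\Phi\rangle\,ds
\]
tends to zero in probability, uniformly on bounded time intervals.
\item[(iii)] For each $\tau>0$ the total variation distance between the laws of $v_n$ and $S_\tau v_n$ tends to zero.
\end{itemize}
Then $\E\int_0^1\|v_n\|^2dt\to0$.
\end{proposition}

We postpone the proof of Theorem~\ref{thm:Liouville} to the end of the section, and first show how everything else follows from it.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
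Fix $T>0$ and $\Phi\in\CC$. The time derivative of $\langle v_n,\Phi\rangle-R_n^\Phi$ is bounded by $C_\Phi\|v_n\|^2$. By (i) and (ii) these functions are thus bounded in probability in $H^1(0,T)$, and the $\langle v_n,\Phi\rangle$ are tight in $L^2(0,T)$.

Choose an orthonormal basis of $H$ from $\CC$, and let $Q_N$ be the projection onto its first $N$ elements. For each $N$ the sequence $Q_Nv_n$ is tight in $L^2(0,T;H)$. Since $V$ is compactly embedded in $H$, we have $\|w-Q_Nw\|\le\delta_N\|\nabla w\|$ with $\delta_N\to0$. Hence
\[
\E\int_0^T\|v_n-Q_Nv_n\|^2dt\le C_0T\delta_N^2 .
\]
It follows that $v_n$ is tight in $L^2(0,T;H)$ for every $T$, and therefore in $\XX$.

Let $v$ be the limit in law of a subsequence. It is swirl-free, and its law is shift invariant by (iii). By lower semicontinuity, $\E\int_0^1\|\nabla v\|^2dt\le C_0$.

The left side of \eqref{Euler} is a continuous function on $\XX$. Its value at $v_n$ is $\int\vartheta'R_n^\Phi\,dt$, which tends to zero in probability. So it vanishes almost surely at $v$. Using a countable family of pairs $(\vartheta,\Phi)$ which is dense in $C^1$, we see that $v$ is almost surely a weak solution.

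Theorem~\ref{thm:Liouville} now gives $v=0$. Thus $\int_0^1\|v_n\|^2dt\to0$ in probability. These random variables are uniformly integrable by (i), and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\nu_n\to0$, and set $\kappa_n=\nu_n^{3/2}$ and $v_n(t)=\sqrt{\nu_n}\,u^{\nu_n}(\sqrt{\nu_n}\,t)$. By Lemma~\ref{lem:swirl} the $v_n$ are swirl-free. Condition (i) follows from \eqref{energy}, and (iii) from stationarity. By \eqref{scaled},
\[
R_n^\Phi(t)=\kappa_n\int_0^t\langle v_n,\Delta\Phi\rangle\,ds+\sqrt{\kappa_n}\sum_k\langle\sigma_k,\Phi\rangle\widetilde W^k(t),
\]
which gives (ii). Therefore $\nu_n\E\|u^{\nu_n}\|^2=\E\int_0^1\|v_n\|^2dt\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flux}]
By density, the equation for $u=u^\nu$ may be tested with the Stokes eigenfunctions. These are smooth up to the boundary, so $|\langle u\cdot\nabla u,P_Nu\rangle|\le C_N\|u\|^3$, which is integrable by \eqref{energy}. It\^o's formula for $\|P_Nu\|^2$ and stationarity give
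\[
\Pi_N^\nu=\frac12\sum_k\|P_N\sigma_k\|^2-\nu\E\|\nabla P_Nu\|^2 .
\]
If $\lambda_N$ is the $N$-th Stokes eigenvalue, we obtain
\[
|\Pi_N^\nu-\eps|\le\frac12\sum_k\|(1-P_N)\sigma_k\|^2+\lambda_N\,\nu\E\|u\|^2 .
\]
In view of Theorem~\ref{thm:main} we may choose $N_\nu\to\infty$ so slowly that $\lambda_{N_\nu}\nu\E\|u^\nu\|^2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Take $\nu_n\to0$, and write $u_n=u^{\nu_n}$ and $T_n=\tau/\nu_n$. Let $s$ be uniformly distributed on $[0,T_n]$, and put $v_n=u_n(s+\cdot)$. The energy inequality gives $\|v_n(t)\|\le M$ and
\[
\E\int_0^T\|\nabla v_n\|^2dt\le\frac T{T_n}\int_0^\infty\|\nabla u_n\|^2dt\le\frac{M^2}{2\tau}\,T .
\]
We also have $|R_n^\Phi(t)|\le\nu_ntM\|\Delta\Phi\|$. A shift by $\tau'$ changes the law of $v_n$ by at most $\tau'/T_n$ in total variation. So Proposition~\ref{prop:approx} applies. Since $\|u_n(T_n)\|\le\|u_n(t)\|$ for almost every $t\le T_n$, we conclude that
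\[
(1-T_n^{-1})\|u_n(T_n)\|^2\le\E\int_0^1\|v_n\|^2dt\to0 .\qedhere
\]
\end{proof}

To prove the Liouville theorem we introduce the truncated flux. Fix a smooth odd function $\beta$, with bounded derivative, such that $\beta(s)=s$ on $[0,1]$ and $0\le\beta(s)\le\min\{s,2\}$ for $s\ge0$. For $K>0$ put $\beta_K(s)=K\beta(s/K)$. Then
\begin{equation}\label{beta}
|\beta_K(s)|\le2K,\qquad |s-\beta_K(s)|\le|s|\one_{\{|s|>K\}} .
\end{equation}
For a swirl-free field $v$ with compact support we define
\[
\JJ_K(v)=\iint\beta_K(\xi)\,v_z\,r\,dr\,dz .
\]

\begin{theorem}[{\bf Positivity of the truncated flux}]\label{thm:flux}
Let $v\in H^1(\RR^3)$ be divergence free, swirl-free and compactly supported. Then
\begin{equation}\label{fluxA}
\JJ_K(v)\ge-C\int_{\RR^3}|\nabla v|^2dx\qquad\text{for all }K>0,
\end{equation}
with an absolute constant $C$, and
\begin{equation}\label{fluxB}
\liminf_{K\to\infty}\JJ_K(v)\ge\iint\frac{v_r^2}{r}\,dr\,dz .
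\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Liouville}]
Almost surely $v\in L^2_{loc}([0,\infty);V)$, and hence $\xi\in L^2_{loc}((0,\infty)\times\Om^*)$. For an axisymmetric $\zeta\in C_c^\infty(\Om^*)$, the field $\Phi=r^{-1}(-\partial_z\zeta\,e_r+\partial_r\zeta\,e_z)$ belongs to $\CC$. Integration by parts gives
\[
\langle v,\Phi\rangle=\int\xi\zeta\,dx,\qquad \langle v\otimes v,\nabla\Phi\rangle=\int\xi\,v\cdot\nabla\zeta\,dx .
\]
Since $v$ and $\xi$ are axisymmetric, \eqref{Euler} thus implies $\partial_t\xi+\div(v\xi)=0$ in $(0,\infty)\times\Om^*$. By \eqref{DL} the same equation holds for $\beta_K(\xi)$.

We test it with $\vartheta(t)\,z\,\chi_\delta(x)$ and let $\delta\to0$. As $z\beta_K(\xi)$ is bounded, the term containing $\nabla\chi_\delta$ disappears by \eqref{cutoff}. We are left with
\begin{equation}\label{moment}
\int_0^\infty\vartheta'(t)\int_\Om z\,\beta_K(\xi)\,dx\,dt+2\pi\int_0^\infty\vartheta(t)\,\JJ_K(v(t))\,dt=0 .
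\end{equation}
Both spatial integrals are continuous functions of $v(t)\in V$. The first is bounded, and the second is at most $CK\|v(t)\|$ in absolute value. By shift invariance their expectations are constant for almost every $t$. Taking expectations in \eqref{moment}, with $\int\vartheta=1$, yields
\[
\E\int_0^1\JJ_K(v(t))\,dt=0\qquad\text{for every }K .
\]
The bound \eqref{fluxA} allows us to apply Fatou's lemma as $K\to\infty$. With \eqref{fluxB} we get
\[
\E\int_0^1\iint\frac{v_r^2}{r}\,dr\,dz\,dt\le0 .
\]
So $v_r=0$, and then $\partial_zv_z=0$ by incompressibility. Since $v(t)$ has compact support, $v(t)=0$ for almost every $t\in(0,1)$. By shift invariance $v=0$.
\end{proof}

\begin{remark}[{\bf The hypotheses of the Liouville theorem}]
Theorem~\ref{thm:Liouville} fails if swirl is allowed, because of the compactly supported steady flows of Gavrilov \cite{Gavrilov}. It fails if the fluid may slip along the wall, as Hill's vortex in a ball shows. Its planar analogue fails because of compactly supported circular flows. To prove \eqref{WAD} in such situations one would need more information about the inviscid limit than the fact that it solves the Euler equations.
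\end{remark}

\section{The flux of the truncated vorticity}\label{sec:flux}

In this section $C$ denotes absolute constants. Double integrals are taken with respect to $dr\,dz$ over the half plane $\{r>0\}$, or over the indicated part of it. We write $g=|\nabla v|$, so that
\[
g^2=|\nabla_{r,z}v_r|^2+|\nabla_{r,z}v_z|^2+v_r^2/r^2,\qquad \om^2\le2g^2 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
Fix $a\in(0,\infty]$ and set
\[
e(z)=\int_0^{2a}g^2r\,dr,\qquad E=\int_\RR e\,dz .
\]
We claim that, whenever $4(E/K^2)^{1/5}\le a$,
\begin{equation}\label{claim}
\JJ_K(v)\ge\iint_{r>a}\frac{v_r^2}{r}-CE-\iint_{r>a}|\om v_z|\one_{\{|\om|>Kr\}} .
\end{equation}
For $a=\infty$ this is \eqref{fluxA}. For finite $a$ the last integral tends to zero as $K\to\infty$, by dominated convergence. Since $E\to0$ as $a\to0$, we then obtain \eqref{fluxB}. It remains to prove \eqref{claim}.

\medskip
\noindent{\sc Step 1: A tube around the axis.} Call a pair $(z_0,h)\in\RR\times(0,\infty)$ \emph{heavy} if
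\[
\int_{z_0-h}^{z_0+h}e\,dz>K^2h^5 .
\]
For such a pair $h\le(E/K^2)^{1/5}\le a/4$. Fix $0<\gamma\le\min\{1,a/2\}$ and define
\[
\rho(z)=\max\Big\{\gamma\exp(-|z|),\ \sup_{(z_0,h)\text{ heavy}}\big(2h-|z-z_0|\big)\Big\},\qquad b(z)=K\rho(z)^2 .
\]
The function $\rho$ is positive, bounded and $1$-Lipschitz, and $2\rho\le a$. If $(z,h)$ is heavy then $\rho(z)\ge2h$. In other words,
\begin{equation}\label{light}
\int_{z-h}^{z+h}e\,dz'\le K^2h^5\qquad\text{whenever }h>\rho(z)/2 .
\end{equation}

By Vitali's lemma there are heavy pairs $(z_i,h_i)$, with disjoint intervals $(z_i-h_i,z_i+h_i)$, such that the interval of any heavy pair $(z_0,h)$ meets one of these with $h\le2h_i$. The function $(2h-|z-z_0|)_+$ is then at most $4h_i\one_{\{|z-z_i|\le7h_i\}}$. Since $\sum_iK^2h_i^5\le E$, it follows that
\begin{equation}\label{bL2}
\int_\RR b^2dz\le CE',\qquad\text{where }E'=E+K^2\gamma^4 .
\end{equation}

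\medskip
\noindent{\sc Step 2: Averages of the axial velocity.} Fix a smooth probability density $k$ supported in $(\frac12,2)\times(-1,1)$, and let
\[
U(r,z)=\int_{\RR^2}v_z(rs,z+rt)\,k(s,t)\,ds\,dt .
\]
Differentiating under the integral gives
\begin{equation}\label{gradU}
|\nabla U(r,z)|^2\le C\int_{\RR^2}g^2(rs,z+rt)\,k(s,t)\,ds\,dt .
\end{equation}
Integrating $\nabla v_z$ along the segment from $(r,z)$ to $(rs,z+rt)$ gives
\[
|v_z-U|^2(r,z)\le Cr^2\int_0^1\!\!\int_{\RR^2}g^2\big(r+\lambda r(s-1),z+\lambda rt\big)\,k(s,t)\,ds\,dt\,d\lambda .
\]
We integrate these two bounds first in $z$ and then in $r$, and find
\begin{equation}\label{UL2}
\iint_{r<a}\Big(\frac{|v_z-U|^2}{r}+|\nabla U|^2r\Big)\le CE .
\end{equation}

For $r\le a$ the right side of \eqref{gradU} is at most $Cr^{-3}\int_{z-r}^{z+r}e\,dz'$. By \eqref{light} we therefore have $|\nabla U(r,z)|\le CKr$ when $\rho(z)\le r\le a$.

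Let $A(z)=U(\rho(z),z)$ be the value of $U$ on the surface of the tube. This function is continuous and compactly supported. Integrating the bound on $\nabla U$ in the radial direction, and along the graph of $\rho$, we obtain
\begin{align}
|U(r,z)-A(z)|&\le CKr^2&&\text{for }\rho(z)\le r\le a,\label{UA}\\
|A(z')-A(z)|&\le Cb(z)&&\text{for }|z'-z|\le\rho(z)/4 .\label{AA}
\end{align}

\medskip
\noindent{\sc Step 3: The flux outside the tube.} Let $\chi=\min\{1,(r/\rho(z)-1)_+\}$. Its gradient is supported in the closure of $Z=\{\rho<r<2\rho\}$. On $Z$ we have $\partial_r\chi=1/\rho$ and $|\partial_z\chi|\le2/\rho$. We split the flux as
\begin{equation}\label{split}
\JJ_K(v)=\iint\chi\,\om v_z+\iint(1-\chi)\beta_K(\xi)v_zr-\iint\chi\big(\xi-\beta_K(\xi)\big)v_zr=:J_0+J_1-J_2 .
\end{equation}
Since $\partial_zv_z=-\partial_rv_r-v_r/r$, we have the identity
\[
\om v_z=\frac{v_r^2}{r}+\partial_z(v_rv_z)+\frac12\partial_r(v_r^2-v_z^2).
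\]
The field $\chi v$ has compact support in the open half plane, so we may integrate by parts. This gives
\[
J_0=\iint\chi\frac{v_r^2}{r}+\iint_Z\Big(\frac{v_z^2-v_r^2}{2\rho}-v_rv_z\partial_z\chi\Big)\ge\iint\chi\frac{v_r^2}{r}+\iint_Z\frac{v_z^2-18v_r^2}{4\rho}.
\]
On $Z$ we have $v_r^2/\rho\le2g^2r$. By \eqref{UA} we also have $A^2\le3v_z^2+3|v_z-U|^2+Cb^2$ there. Using \eqref{bL2} and \eqref{UL2}, and the fact that $\chi=1$ for $r>a$, we arrive at
\begin{equation}\label{J0}
J_0\ge\iint_{r>a}\frac{v_r^2}{r}+\frac1{12}\int_\RR A^2dz-CE' .
\end{equation}

\medskip
\noindent{\sc Step 4: The error inside the tube.} By \eqref{beta},
\[
|J_1|\le2K\int_\RR\int_0^{2\rho}\big(|A|+|v_z-U|+|U-A|\big)\,r\,dr\,dz .
\]
For fixed $z$ we have $U-A=\int_\rho^r\partial_rU\,dr'$, and so
\[
\int_0^{2\rho}|U-A|\,r\,dr\le C\int_0^{2\rho}|\partial_rU|\,r^2dr .
\]
The Cauchy-Schwarz inequality in $r$ now gives
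\[
|J_1|\le C\int_\RR b|A|\,dz+C\int_\RR b\,\Big(\int_0^{2\rho}\Big(\frac{|v_z-U|^2}{r}+|\partial_rU|^2r\Big)dr\Big)^{1/2}dz .
\]
With \eqref{bL2} and \eqref{UL2} we conclude that
\begin{equation}\label{J1}
|J_1|\le C\int_\RR b|A|\,dz+CE' .
\end{equation}

\medskip
\noindent{\sc Step 5: The error outside the tube.} Let $m=|\om|\one_{\{|\om|>Kr\}}$. By \eqref{beta} and \eqref{UA},
\[
|J_2|\le\iint_{r>a}m|v_z|+\iint_{\rho<r<a}m\big(|v_z-U|+CKr^2+|A|\big).
\]
We treat the three terms of the second integral in turn. The first is at most $CE$, by the Cauchy-Schwarz inequality and \eqref{UL2}. The second is at most $CE$ because $Kr^2m\le\om^2r$. For the third we note that $m\le\om^2/(Kr)\le\om^2r/b$ when $r>\rho$. It is thus at most $2I$, where
\[
I=\int_\RR\frac{|A(z')|\,e(z')}{b(z')}\,dz' .
\]

We have no pointwise bound on $e$, but \eqref{light} controls its averages, and $A$ and $b$ vary slowly. If $|z-z'|\le\rho(z')/5$, then $|z-z'|\le\rho(z)/4$ and $\rho(z)\le\frac65\rho(z')$. Hence
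\[
\int_\RR\one_{\{|z-z'|\le\rho(z)/4\}}\frac{dz}{\rho(z)}\ge\frac13\qquad\text{for every }z' .
\]
We insert this into $I$ and exchange the order of integration. When $|z-z'|\le\rho(z)/4$, the values $b(z')$ and $b(z)$ are comparable, and \eqref{AA} applies. Using \eqref{light} with $h=\rho(z)$, we get
\[
I\le C\int_\RR\frac{|A(z)|+b(z)}{b(z)\rho(z)}\int_{z-\rho(z)}^{z+\rho(z)}e(z')\,dz'\,dz\le C\int_\RR\big(|A|+b\big)\,b\,dz .
\]
Together with \eqref{bL2} this shows that
\begin{equation}\label{J2}
|J_2|\le\iint_{r>a}m|v_z|+C\int_\RR b|A|\,dz+CE' .
\end{equation}

\medskip
\noindent{\sc Step 6: Conclusion.} By Young's inequality and \eqref{bL2},
\[
C\int_\RR b|A|\,dz\le\frac1{12}\int_\RR A^2dz+C'E'
\]
for an absolute constant $C'$. The terms containing $A$ in \eqref{J1} and \eqref{J2} are therefore absorbed by the positive term in \eqref{J0}. From \eqref{split} we obtain \eqref{claim} with $E'=E+K^2\gamma^4$ in place of $E$. Letting $\gamma\to0$ completes the proof.
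\end{proof}

\end{document}
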